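\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\aplim}{\mathop{\text{\rm ap-lim}}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\renewcommand{\phi}{\varphi}
\let\div\relax \DeclareMathOperator{\div}{div}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\def\H{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Sharp rigidity and trace theorems]{Sharp rigidity and trace theorems\\ for divergence-measure vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
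We characterize, by an integral condition, the convex functions $\phi$ for which divergence-free vector fields in $\R^n$ are $\phi$-rigid in the sense of Leonardi and Saracco. We then show that maximality of the weak normal trace of a divergence-measure field forces the existence of the classical trace almost everywhere if and only if $n\le 3$: for $n\ge4$ this fails even for divergence-free fields on a hyperplane. Two substitutes hold in every dimension. The trace is always attained along a set of radii of logarithmic density one. It is attained in the classical sense if the normal trace is maximal on the whole boundary of a set of finite perimeter and the divergence is in $L\log L$, a condition which is optimal for $n\ge4$. As an application, extremal solutions of the prescribed mean curvature equation in weakly-regular domains are vertical at almost every boundary point, in any dimension.
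\end{abstract}

\maketitle

\section{Introduction}
A bounded vector field whose divergence is a measure has a normal trace on every oriented rectifiable hypersurface \cite{ACM,Anz,CF}. This trace is defined by duality. It can be recovered from special averages of the field \cite{CCDM}, but in general it is not a pointwise limit, see for instance \cite{CDIN,LS}. In problems with linear growth, such as capillarity or total variation minimization, the normal trace takes the largest value allowed by the norm of the field, and one may hope that this prevents oscillations. Leonardi and Saracco \cite{LS} linked this question to the following Liouville property.

\begin{defin}\label{def:rigidity}
Let $\phi:[0,+\infty)\to[0,+\infty)$ be convex and vanish exactly at $0$. The \emph{$\phi$-rigidity} property holds in $\R^n$ if the only $\eta\in L^\infty(\R^n;\R^n)$ satisfying
\begin{equation}\label{eq:rigid}
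\eta=0\ \text{ a.e. in }\{x_n<0\},\qquad \div\eta=0\ \text{ in }\R^n,\qquad \eta_n\ge\phi(|\eta|)\ \text{ a.e. in }\R^n
\end{equation}
is $\eta=0$.
\end{defin}

They proved that it holds if $n=2$ or if $\phi$ is linear, and that it fails for $\phi(t)=ct^2$ if $n\ge4$. Our first result settles all the remaining cases.

\begin{thm}[sharp rigidity]\label{thm:rigidity}
Let $n\ge3$. The $\phi$-rigidity property holds in $\R^n$ if and only if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\phi(t)}{t^{2+\frac1{n-2}}}\,dt=+\infty\,.
\end{equation}
In particular, for $\phi(t)=ct^p$ with $p\ge 1$ it holds if and only if $p\le\frac{n-1}{n-2}$.
\end{thm}

We turn to traces. Let $\xi\in\DM(\R^n)$, normalized so that $\|\xi\|_\infty=1$, and let $S$ be an oriented, countably $\H^{n-1}$-rectifiable set. We call $x_0\in S$ a \emph{maximal point} if the weak normal trace satisfies $[\xi\cdot\nu_S](x_0)=1$. We set
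\[
\omega(x_0,r)=\frac1{r^n}\int_{B_r^-(x_0)}|\xi(x)-\nu_S(x_0)|^2\,dx\,,
\]
where $B^-_r(x_0)=\{x\in B_r(x_0):(x-x_0)\cdot\nu_S(x_0)<0\}$. As $\xi$ is bounded, $\omega(x_0,r)\to0$ as $r\to0$ if and only if
\begin{equation}\label{eq:trace}
\aplim_{x\to x_0^-}\xi(x)=\nu_S(x_0)\,.
\end{equation}
The trace theorem of \cite{LS} asserts that, for $n=2$, \eqref{eq:trace} holds at almost every maximal point. Its authors ask whether the same is true in every dimension. Their counterexample to quadratic rigidity does not decide this, since the theorem allows a negligible exceptional set. The answer is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$. Property \eqref{eq:trace} holds at $\H^{n-1}$-almost every maximal point, for all $\xi$ and $S$ as above, if and only if $n\le3$.
\end{thm}

The negative part holds in a strong form.

\begin{thm}\label{thm:counter}
Let $n\ge4$, $S=\{x_n=0\}$ and $\nu_S=-e_n$. In each of the two cases below there is $\xi\in\DM(\R^n)$ with $\|\xi\|_\infty=1$ which has the stated properties and which, at $\H^{n-1}$-almost every maximal point, has no one-sided approximate limit.
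\begin{itemize}
\item[(i)] Given $\sigma\in(0,1)$: $\div\xi=0$ in $\R^n$, and the maximal points in $(0,1)^{n-1}\times\{0\}$ have measure at least $1-\sigma$.
\item[(ii)] Given $\Phi:[0,+\infty)\to[0,+\infty)$ with $\Phi(0)=0$ and $\liminf_{s\to\infty}\frac{\Phi(s)}{s\log s}=0$: both $\div\xi$ and $\Phi(|\div\xi|)$ are in $L^1_\loc(\R^n)$, and almost every point of $S$ is maximal.
\end{itemize}
\end{thm}

We next determine what survives in high dimension. First, with no further hypothesis, the scales at which the field is far from the normal are rare.

\begin{thm}\label{thm:log}
Let $n\ge2$ and let $\xi$ and $S$ be as above. At $\H^{n-1}$-almost every maximal point $x_0$,
\[
\lim_{\delta\to0^+}\frac1{|\log\delta|}\int_\delta^1\omega(x_0,r)\,\frac{dr}r=0\,.
\]
\end{thm}

Second, the classical trace does exist once both mechanisms of Theorem~\ref{thm:counter} are excluded. No regularity of the boundary is needed, and the field may be defined on one side only.

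\begin{thm}\label{thm:LlogL}
Let $n\ge2$, let $U\subset\R^n$ be open and let $E\subset U$ have locally finite perimeter in $U$. Let $\xi:E\to\R^n$ be measurable with $|\xi|\le1$, and let $f\ge0$ satisfy $f\log(e+f)\in L^1_\loc(U)$. Assume that
\begin{equation}\label{eq:calib}
\int_{\de^*E}\psi\,d\H^{n-1}\le\int_E(\xi\cdot\nabla\psi+f\psi)\,dx\qquad\text{for all }\psi\in C^1_c(U),\ \psi\ge0\,.
\end{equation}
Then for $\H^{n-1}$-almost every $x_0\in U\cap\de^*E$,
\begin{equation}\label{eq:traceE}
\lim_{r\to0^+}\frac1{r^n}\int_{E\cap B_r(x_0)}|\xi(x)-\nu_E(x_0)|^2\,dx=0\,.
\end{equation}
\end{thm}

Condition \eqref{eq:calib} is the weak way of requiring that $\div\xi\le f$ in $E$ and that the normal trace is $1$ on all of $\de^*E$. For $n\ge4$, Theorem~\ref{thm:counter} shows that maximality on a large part of the boundary is not enough, and that $L\log L$ cannot be replaced by any larger Orlicz class.

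Theorem~\ref{thm:LlogL} answers another question of \cite{LS}. Giusti's theory \cite{Giu} of extremal solutions to the prescribed mean curvature equation was extended to weakly-regular domains in \cite{LS18}, with vertical contact at the boundary understood through the weak normal trace. In \cite{LS} the contact was shown to be classical for planar domains, and the higher dimensional case was left open. We prove it in every dimension (Corollary~\ref{cor:cap}), although the general trace theorem from which the planar case was deduced is false for $n\ge4$.

Besides \cite{LS}, the closest earlier work is by Chambolle, Goldman and Novaga \cite{CGN}. They consider fields with divergence in $L^n$ that calibrate a possibly anisotropic total variation. For $n\le3$ they prove that every point of the reduced boundary of a level set is a Lebesgue point of the field \cite[Theorem 3.10]{CGN}. In general dimension they observe almost everywhere convergence of the averages along a subsequence of radii \cite[Remark 3.2]{CGN}. In the isotropic case, Corollary~\ref{cor:TV} gives almost everywhere convergence along all radii, for every $n$. The differential inequality on cylinders that we use for Theorem~\ref{thm:rigidity} is, for $n=3$ and quadratic $\phi$, essentially the one in \cite{CGN}. Also, if $x_n$ is read as time, \eqref{eq:rigid} is related to uniqueness for scalar conservation laws with non-Lipschitz flux. There the H\"older exponent $\frac{n-2}{n-1}$, Osgood-type conditions, and the inflow of mass from infinity are familiar from the work of Kruzhkov and Panov \cite{KP1,KP2}. The passage from rigidity to traces by blow-up, used here for $n=3$, is taken from \cite{LS}. Theorems~\ref{thm:counter}--\ref{thm:LlogL} rest on different arguments.

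Section~\ref{sec:prelim} collects notation and known facts. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:rigidity}, and the counterexamples are built in Section~\ref{sec:counter}. Section~\ref{sec:traces} contains the positive results on traces and their applications.

\section{Preliminary notions and facts}\label{sec:prelim}

\subsection{Notation}
We put $d=n-1$ and write $x=(x',x_n)\in\R^d\times\R$. Balls of $\R^n$ and $\R^d$ are denoted by $B_r(x)$ and $B'_r(x')$, the center being omitted when it is the origin. The space $\DM(\R^n)$ consists of the bounded fields whose divergence is a locally finite measure. For $\Omega$ bounded and open, $\DM(\Omega)$ consists of the bounded fields whose divergence is a finite measure on $\Omega$. We write $\aplim_{x\to x_0^-}\xi(x)=w$ if, for each $\alpha>0$, the set $\{x\in B_1^-(x_0):|\xi(x)-w|\ge\alpha\}$ has density zero at $x_0$. The letter $C$ denotes constants that may change from line to line. We often use the inequality
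\begin{equation}\label{eq:ball}
|\xi-\nu|^2\le2(1-\xi\cdot\nu)\qquad\text{for }|\xi|\le1=|\nu|\,.
\end{equation}

By a \emph{graph} we mean a set $\Gamma=\{x_n=\gamma(x')\}$, where $\gamma\in C^1(\R^d)$ has bounded gradient. We then set
\[
D=\{x_n>\gamma(x')\},\qquad W=\sqrt{1+|\nabla\gamma|^2},\qquad\nu_\gamma=W^{-1}(\nabla\gamma,-1)\,,
\]
so that $\nu_\gamma(x')$ is the outer normal to $D$ at $(x',\gamma(x'))$. Up to an $\H^{n-1}$-null set, an oriented countably rectifiable set $S$ is a countable union of Borel \emph{pieces}, each of which, after a rotation, lies in a graph with $\nu_S=\nu_\gamma$.

\subsection{Functions of bounded variation}
Let $E$ have locally finite perimeter in $U$. Its reduced boundary $\de^*E$ is countably rectifiable and is oriented by the outer normal $\nu_E$. We have $|D\chi_E|=\H^{n-1}\llcorner\de^*E$, and the blow-up of $E$ at $x_0\in\de^*E$ is the half-space with outer normal $\nu_E(x_0)$. We also need the coarea formula and the following two facts.
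\begin{itemize}
\item[(A)] For almost every $x'\in\R^d$ the following holds. If $x=(x',x_n)\in U\cap\de^*E$ and $\nu_E(x)\cdot e_n<0$, then there is $s>0$ such that $\chi_E(x+te_n)=\chi_{(0,s)}(t)$ for almost every $t\in(-s,s)$. See \cite[Theorem 3.108]{AFP}.
\item[(B)] For $\ell\in BV_\loc$, let $\nabla\ell$ be the density of the absolutely continuous part of $D\ell$. The gradients of the standard mollifications of $\ell$ converge to $\nabla\ell$ almost everywhere, by differentiation of measures. If $p\in C^1$, then $\nabla\ell=\nabla p$ almost everywhere on $\{\ell=p\}$. See \cite[Proposition 3.73 and Theorem 3.83]{AFP}.
\end{itemize}

\subsection{The weak normal trace}\label{sec:wnt}
Let $\xi\in\DM(\R^n)$ and let $\Gamma$ be a graph. There is $\tau\in L^\infty(\R^d)$, with $|\tau|\le\|\xi\|_\infty$, such that
\begin{equation}\label{eq:GGgraph}
\int_D\xi\cdot\nabla\psi\,dx+\int_D\psi\,d\div\xi=\int_{\R^d}\psi(x',\gamma(x'))\,\tau(x')W(x')\,dx'
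\end{equation}
for every Lipschitz $\psi$ with compact support in $\overline D$. On a piece of $S$ lying in $\Gamma$ one defines $[\xi\cdot\nu_S](x',\gamma(x'))=\tau(x')$. Up to null sets, this does not depend on the choice of the pieces \cite[Proposition 3.2]{ACM}. We call $x_0=(x_0',\gamma(x_0'))$ \emph{regular} if, as $r\to0$,
\begin{equation}\label{eq:regular}
\int_{B'_r(x_0')}|\tau-\tau(x_0')|\,dx'+|\div\xi|(D\cap B_r(x_0))=o(r^{n-1})\,.
\end{equation}
Almost every point of $\Gamma$ is regular, by Lebesgue's theorem and \cite[Theorem 2.56]{AFP}.

A bounded open set $\Omega$ is \emph{weakly-regular} if $P(\Omega)=\H^{n-1}(\de\Omega)<\infty$. In this case each $\xi\in\DM(\Omega)$ has a weak normal trace with $|[\xi\cdot\nu_\Omega]|\le\|\xi\|_\infty$, and
\begin{equation}\label{eq:GG}
\int_\Omega\xi\cdot\nabla\psi\,dx+\int_\Omega\psi\,d\div\xi=\int_{\de^*\Omega}\psi\,[\xi\cdot\nu_\Omega]\,d\H^{n-1}
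\end{equation}
for all $\psi\in C^1_c(\R^n)$; see \cite[Section 3]{SS} and \cite[Section 2.3]{LS}.

\section{Proof of the rigidity result}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Put $a=1/(n-2)$. Note that $\phi$ is continuous and increasing, and that $\phi(t)/t$ is non-decreasing.

\emph{Sufficiency.} Suppose that some $\eta\ne0$ satisfies \eqref{eq:rigid}. We show that the integral in \eqref{eq:osgood} is finite. As observed in \cite{LS}, by Jensen's inequality \eqref{eq:rigid} is preserved by a mollification followed by a vertical translation. Thus we may take $\eta$ smooth. Choose $T,R_0>0$ such that $\eta_n$ does not vanish identically in $B'_{R_0}\times(0,T)$. For $R\ge R_0$ let $\Sigma_R=\de B'_R\times(0,T)$, which has area $c_nTR^{n-2}$ with $c_n=\H^{n-2}(\de B_1')$, and set
\[
N(R)=\frac1{c_nT^2}\int_{B'_R\times(0,T)}\eta_n\,dx>0\,,\qquad w(R)=R^{2-n}N(R)\,.
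\]
For $0<t<T$, the divergence theorem in $B'_R\times(0,t)$ gives $\int_{B'_R}\eta_n(x',t)\,dx'\le\int_{\Sigma_R}|\eta|\,d\H^{n-1}$. Integrating in $t$, we see that $w(R)$ is at most the mean of $|\eta|$ on $\Sigma_R$. Hence $w$ is bounded and, by Jensen's inequality,
\[
N'(R)\ge\frac1{c_nT^2}\int_{\Sigma_R}\phi(|\eta|)\,d\H^{n-1}\ge\frac{R^{n-2}}T\,\phi(w(R))\,.
\]
Since $N=R^{n-2}w$ and $(n-2)a=1$, this yields
\[
-(N^{-a})'\ge\frac aT\,\frac{\phi(w)}{w^{1+a}}\,\frac1R\,,\qquad\text{so that}\qquad I:=\int_{R_0}^\infty\frac{\phi(w)}{w^{1+a}}\,\frac{dR}R<\infty\,.
\]
As $w$ is bounded, it follows that $\liminf_{R\to\infty}w(R)=0$. Moreover $N'\ge0$ gives $-w'\le(n-2)w/R$. Therefore, for every $R_1>R_0$,
\[
\int_{w(R_1)}^{w(R_0)}\frac{\phi(t)}{t^{2+a}}\,dt=\int_{R_0}^{R_1}\frac{\phi(w)}{w^{2+a}}\,(-w')\,dR\le(n-2)I\,.
\]
We conclude by letting $R_1\to\infty$ along a sequence on which $w\to0$.

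\emph{Necessity.} Assume that the integral in \eqref{eq:osgood} is finite. For $r\ge1$ define
\[
g(r)=2\int_r^\infty s^{n-2}\phi(s^{2-n})\,ds=2a\int_0^{r^{2-n}}\frac{\phi(t)}{t^{2+a}}\,dt\in(0,+\infty)\,.
\]
The function $|g'|$ is non-increasing and integrable, so $|g'|\le1$ on some half-line $[r_0,+\infty)$. Consider the Lipschitz function
\[
V(r,z)=\tfrac12\big(\min\{z-g(r),\,r-r_0\}\big)^+\quad\text{for }r\ge r_0\,,\qquad V(r,z)=0\quad\text{for }r<r_0\,.
\]
With $r=|x'|$ and $z=x_n$, put
\[
\eta=r^{2-n}\Big(-\de_zV\,\frac{x'}r,\ \de_rV\Big)\,.
\]
This field is bounded and non-zero, and it vanishes for $z<0$ and for $r<r_0$. It is divergence-free, since the distributional derivatives $\de_r\de_zV$ and $\de_z\de_rV$ agree. Let $t=r^{2-n}$, so that $\phi(t)=t|g'(r)|/2\le t/2$ for $r\ge r_0$. At almost every point where $\eta\ne0$, either
\[
\eta=\frac t2\,e_n\qquad\text{or}\qquad\eta=\frac t2\Big(-\frac{x'}r,\ |g'(r)|\Big)\,.
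\]
In both cases $|\eta|\le t$ and $\eta_n\ge\phi(t)$. Hence $\eta$ satisfies \eqref{eq:rigid}.
\end{proof}

\section{Counterexamples to the trace property in dimension \texorpdfstring{$n\ge4$}{n>=4}}\label{sec:counter}

In this section $d=n-1\ge3$. We look for $\xi$ in the form $\xi=\eta-e_n$. The constraint $|\xi|\le1$ then says that $\eta$ takes values in the ball
\[
K=\{(m,\rho)\in\R^d\times\R:\ |m|^2+\rho^2\le2\rho\}\,.
\]
Since $K$ is convex and contains $0$, for $a,b\ge0$ we have $aK+bK=(a+b)K$ and $aK\subset(a+b)K$. We think of $x_n$ as time and of $\eta_n$ as a density. The next lemma allows an arbitrarily thin uniform density to be gathered into unit cubes in bounded time. This is where the dimension is used.

\begin{lem}\label{lem:block}
Let $0<\e<1$, $L=\e^{-1/d}$ and $A_\e=(0,1)^d+L\Z^d$. There are divergence-free fields $v_\e,w_\e:\R^n\to K$ such that, almost everywhere,
\begin{align*}
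v_\e&=\chi_{A_\e}(x')\,e_n\quad\text{if }x_n<1\,,&v_\e&=\e e_n\quad\text{if }x_n>5\,,\\
w_\e&=\chi_{A_\e}(x')\,e_n\quad\text{if }5<x_n<7\,,&w_\e&=\e e_n\quad\text{if }x_n\notin[1,11]\,.
\end{align*}
\end{lem}

\begin{proof}
Let $\lambda(t)=1$ for $t\le1$. For $t>1$ let $\lambda$ solve $\lambda'=d^{-1/2}\lambda^{d/2}$ until it reaches the value $L$, and keep it constant afterwards. The value $L$ is reached before the time
\[
1+\sqrt d\int_1^\infty s^{-d/2}\,ds=1+\frac{2\sqrt d}{d-2}<5\,.
\]
Define
\[
v(x',t)=\lambda(t)^{-d}\Big(\frac{\lambda'(t)}{\lambda(t)}\,x',\ 1\Big)\qquad\text{if }x'\in(0,\lambda(t))^d\,,
\]
and $v=0$ otherwise. For $\psi\in C^1_c(\R^n)$, the substitution $x'=\lambda(t)y$ gives
\[
\int_{\R^n}v\cdot\nabla\psi\,dx=\int_{(0,1)^d}\int_\R\frac d{dt}\,\psi(\lambda(t)y,t)\,dt\,dy=0\,.
\]
Where $v=(m,\rho)$ is not zero, we have $\rho=\lambda^{-d}\le1$ and $|m|^2\le d\rho^2(\lambda')^2\le\rho$. Thus $v\in K$. The translates of $v$ by $L\Z^d\times\{0\}$ are non-zero on disjoint sets, and we let $v_\e=(m_\e,\rho_\e)$ be their sum. Finally, set
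\[
w_\e(x',t)=\begin{cases}(m_\e,\rho_\e)(x',t-6)&\text{if }t>6\,,\\(-m_\e,\rho_\e)(x',6-t)&\text{if }t\le6\,.\end{cases}
\]
Both expressions are divergence-free, and they agree for $5<t<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: parameters.} We fix positive integers $k_j$, $j\ge1$, with
\begin{equation}\label{eq:kj}
k_{j+1}>2k_j\,,\qquad\sum_j\frac{2^{d+j}}{k_j}<\sigma\,.
\end{equation}
In case (ii) we take $\sigma=1/2$ and choose these integers as follows. Pick $s_j\to\infty$ so that $\sum_j\Phi(s_j)/(s_j\log s_j)<\infty$, and so rapidly that $k_j=\lfloor\log s_j/\log256\rfloor$ satisfies \eqref{eq:kj}. In both cases we set
\[
\e_j=1/k_j\,,\quad a_j=2^{-j-1}\,,\quad r_k=16^{-k}\,,\quad h_j=r_{2k_j}\,,\quad I_j=\{k_j+1,\dots,2k_j\}\,.
\]
Note that $2^j\e_j<1$ and that the sets $I_j$ are disjoint.

For $k\in I_j$ and $y_k\in\R^d$, let $P_k=y_k+r_kA_{\e_j}$. Take the $y_k$ to be independent random variables, each uniformly distributed in a period cell of $r_kA_{\e_j}$. For fixed $x'$ the events $\{x'\in P_k\}$ are independent, and their probabilities add up to $\sum_jk_j\e_j=\infty$. By the second Borel--Cantelli lemma and Fubini's theorem, we can fix the $y_k$ in such a way that
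\begin{equation}\label{eq:BC}
\text{almost every $x'\in\R^d$ belongs to infinitely many sets $P_k$.}
\end{equation}

\emph{Step 2: definition of the field.} Let
\[
\beta^j(x)=\frac12\sum_{k\in I_j}\Big[w_{\e_j}\Big(\frac{x'-y_k}{r_k},\frac{x_n}{r_k}\Big)-\e_je_n\Big]\,.
\]
The term of index $k$ is divergence-free and is supported in the slab $\{r_k\le x_n\le11r_k\}$. These slabs are pairwise disjoint, and for $k\in I_j$ they lie in $\{x_n\ge h_j\}$. Next, let
\[
\alpha^j(x)=\begin{cases}a_j\,v_{2^j\e_j}(5x/h_j)&\text{in case (i),}\\[2pt]\min\{s_j(x_n-h_j/2)^+,\ \e_j/2\}\,e_n&\text{in case (ii).}\end{cases}
\]
In both cases $\alpha^j$ takes values in $a_jK$, and $\alpha^j=\frac12\e_je_n$ for $x_n>h_j$. In case (ii) the latter follows from $s_j\ge256^{k_j}=1/h_j$. We define
\[
\eta=\sum_j(\alpha^j+\beta^j)\,,\qquad\xi=\eta-e_n\,.
\]
At each point at most one $\beta^j$ is non-zero. In the slab of index $k\in I_j$, the field $\alpha^j+\beta^j$ is a rescaled copy of $\frac12w_{\e_j}$, so it takes values in $\frac12K$. Since $\sum_ja_j=\frac12$, the series converges boundedly almost everywhere and $\eta\in K$. Hence $|\xi|\le1$.

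\emph{Step 3: divergence and normal trace.} In case (i) every term is divergence-free, and so is $\xi$. In case (ii), $\div\xi=s_j$ in a slab of thickness $\e_j/(2s_j)$ contained in $\{h_j/2\le x_n\le h_j\}$, for each $j$, and $\div\xi=0$ elsewhere. These slabs are disjoint. Thus $\div\xi$ is a function of $x_n$ alone, with
\[
\int_\R|\div\xi|\,dx_n=\sum_j\frac{\e_j}2<\infty\,,\qquad\int_\R\Phi(|\div\xi|)\,dx_n=\sum_j\frac{\Phi(s_j)}{2k_js_j}<\infty\,.
\]

For $x_n<0$ we have $\xi=(\rho_0(x')-1)e_n$. Here $\rho_0=0$ in case (ii), while in case (i)
\[
\rho_0=\sum_ja_j\chi_{G_j}\,,\qquad G_j=\frac{h_j}5\,A_{2^j\e_j}\,.
\]
Since $\div\xi$ is a function that vanishes for $x_n<0$, the left-hand side of \eqref{eq:GGgraph}, for $\gamma=0$ and $\psi\in C^1_c(\R^n)$, equals
\[
-\int_{\{x_n<0\}}\xi\cdot\nabla\psi\,dx=\int_{\R^d}(1-\rho_0(x'))\,\psi(x',0)\,dx'\,.
\]
Therefore $[\xi\cdot\nu_S]=1-\rho_0$. The set $G_j$ is periodic, with density $2^j\e_j$ and period at most $k_j256^{-k_j}\le1$. Hence it meets the unit cube in measure at most $2^{d+j}\e_j$. By \eqref{eq:kj}, the set of maximal points is as claimed. In particular $\|\xi\|_\infty=1$.

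\emph{Step 4: failure of the trace.} Let $x_0=(x_0',0)$ with $x_0'\in P_k$, and let $Q$ be the cube of side $r_k$ in $P_k$ that contains $x_0'$. All the fields $\alpha^j+\beta^j$ have non-negative last component. By Lemma~\ref{lem:block},
\[
|\xi-\nu_S|=|\eta|\ge\eta_n\ge\tfrac12\qquad\text{in }Q\times(5r_k,7r_k)\,.
\]
This box has volume $2r_k^n$ and lies in $B^-_{Cr_k}(x_0)$, where $C=\sqrt{d+49}$. By \eqref{eq:BC}, $\limsup_{r\to0}\omega(x_0,r)>0$ for almost every $x_0\in S$. On the other hand Theorem~\ref{thm:log}, which is proved independently below, gives $\liminf_{r\to0}\omega(x_0,r)=0$ at almost every maximal point. If $\xi$ had a one-sided approximate limit at such a point, then $\omega(x_0,r)$ would converge, a contradiction.
\end{proof}

\section{The trace of a vector field with maximal normal trace}\label{sec:traces}

\subsection{Low dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
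For $n\ge4$ the statement fails by Theorem~\ref{thm:counter}, and the case $n=2$ is proved in \cite{LS}. Let $n=3$. We work on a piece of $S$ and prove \eqref{eq:trace} at every regular maximal point $x_0$. Put $\nu=\nu_S(x_0)$ and $\eta=\chi_D(\xi-\nu)$. By \eqref{eq:GGgraph},
\[
\div\eta=(\div\xi)\llcorner D-(\tau-\nu\cdot\nu_\gamma)\,\H^{n-1}\llcorner\Gamma\,.
\]
Thus \eqref{eq:regular} and the continuity of $\nu_\gamma$ give $|\div\eta|(B_r(x_0))=o(r^{n-1})$. By \eqref{eq:ball}, the fields $\eta_r(y)=\eta(x_0+ry)$ take values in the compact convex set $\{v:|v|^2\le-2v\cdot\nu\}$. Any weak-$*$ limit of $\eta_r$ along a sequence $r\to0$ takes values in the same set, is divergence-free, and vanishes on $\{y\cdot\nu>0\}$. After a rotation it satisfies \eqref{eq:rigid} with $\phi(t)=t^2/2$, so it is zero by Theorem~\ref{thm:rigidity}. Consequently
\[
\int_{B_1}|\eta_r|^2\,dy\le-2\int_{B_1}\eta_r\cdot\nu\,dy\to0\qquad\text{as }r\to0\,.
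\]
Since $|B_r^-(x_0)\setminus D|=o(r^n)$, we get $\omega(x_0,r)\to0$.
\end{proof}

\subsection{Convergence along most scales}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We work on a piece of $S$ and allow constants to depend on $n$ and $\|\nabla\gamma\|_\infty$. For $t>0$ set
\[
\rho(x',t)=W(x')\big(1-\xi(x',\gamma(x')+t)\cdot\nu_\gamma(x')\big)\,.
\]
This function is bounded, and by \eqref{eq:ball} it is at least $\frac12|\xi(x',\gamma(x')+t)-\nu_\gamma(x')|^2$.

Let $Q\subset\R^d$ be a cube of side $s$, let $3Q$ and $5Q$ be its concentric dilates, and let $0<h\le s$. Take $\zeta\in C^1_c(5Q)$ with $0\le\zeta\le1$, $\zeta=1$ on $3Q$ and $|\nabla\zeta|\le C/s$. We test \eqref{eq:GGgraph} with $\psi=\zeta(x')(1-t/h)^+$, where $t=x_n-\gamma(x')$. For $0<t<h$ we have $\nabla\psi=h^{-1}\zeta W\nu_\gamma+(1-t/h)(\nabla\zeta,0)$. Hence
\begin{equation}\label{eq:thin}
\frac1{hs^d}\int_{3Q\times(0,h)}\rho\ \le\ C\,\frac hs+\frac C{s^d}\int_{5Q}(1-\tau)\,dx'+\frac{|\div\xi|(D_{Q,h})}{s^d}\,,
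\end{equation}
where $D_{Q,h}=\{(x',\gamma(x')+t):x'\in5Q,\ 0<t<h\}$.

Let $Q_k(x')$ be the dyadic cube of side $2^{-k}$ that contains $x'$, and let $\mathbb E_k$ be the operator of averaging over the dyadic cubes of side $2^{-k}$. The functions
\[
f_k(x')=2^{kn}\int_{3Q_k(x')\times(0,2^{-k})}\rho
\]
are uniformly bounded and satisfy $\mathbb E_kf_k=f_k$. Fix an integer $j\ge1$. The triples of the dyadic cubes of a given size overlap at most $3^d$ times. Hence $\mathbb E_{k-j}f_k(x')$ is at most $3^d$ times the left-hand side of \eqref{eq:thin} with $Q=Q_{k-j}(x')$ and $h=2^{-k}$. At a regular maximal point $x_0$, \eqref{eq:regular} now gives
\begin{equation}\label{eq:condexp}
\limsup_{k\to\infty}\mathbb E_{k-j}f_k(x_0')\le C2^{-j}\,,
\end{equation}
with $C$ independent of $j$.

The functions $g_k=f_k-\mathbb E_{k-j}f_k$, $k\ge j$, are uniformly bounded and satisfy $\mathbb E_kg_k=g_k$ and $\mathbb E_{k-j}g_k=0$. On a unit dyadic cube $Q_0$, therefore, $g_k$ and $g_l$ are orthogonal whenever $|k-l|\ge j$. It follows that
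\[
\int_{Q_0}\Big|\frac1N\sum_{k=j}^Ng_k\Big|^2dx'\le\frac{Cj}N\,.
\]
The right-hand side is summable over the perfect squares $N$. Thus $\frac1N\sum_{k=j}^Ng_k\to0$ almost everywhere along the squares, and then along all integers because the $g_k$ are uniformly bounded. We combine this with \eqref{eq:condexp} and let $j\to\infty$, obtaining
\begin{equation}\label{eq:cesaro}
\lim_{N\to\infty}\frac1N\sum_{k=1}^Nf_k(x_0')=0\qquad\text{at almost every maximal point.}
\end{equation}

Finally, let $c=(1+\|\nabla\gamma\|_\infty)^{-1}$ and $c2^{-k-1}<r\le c2^{-k}$. Each point of $D\cap B_r(x_0)$ has the form $(x',\gamma(x')+t)$ with $x'\in3Q_k(x_0')$ and $0<t<2^{-k}$. Since $\nu_\gamma$ is continuous and $|B_r^-(x_0)\setminus D|=o(r^n)$, we have $\omega(x_0,r)\le Cf_k(x_0')+o(1)$ as $k\to\infty$. The theorem follows from \eqref{eq:cesaro}.
\end{proof}

\subsection{Maximality on the whole boundary}
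For a smooth set one would test \eqref{eq:calib} with the logarithm of the distance from the boundary, but this requires control of the curvature. We replace the distance by the amount of $E$ that lies vertically below a point. As in Steiner symmetrization, the gradient of this quantity is controlled by the perimeter with constant exactly one.

\begin{lem}\label{lem:depth}
Let $u\in BV(\R^n)$ be bounded, non-negative and compactly supported. Let $Z:\R^n\to\R^n$ and $a:\R^n\to[0,+\infty)$ be measurable, with $|Z|\le u$ and $ua\log^+a\in L^1(\R^n)$. Assume that
\begin{equation}\label{eq:calibu}
\int\psi\,d|Du|\le\int(Z\cdot\nabla\psi+au\psi)\,dx\qquad\text{for all }\psi\in C^1(\R^n),\ \psi\ge0\,.
\end{equation}
Then $\ell(x)=\int_{-\infty}^{x_n}u(x',s)\,ds$ belongs to $BV_\loc(\R^n)$, is positive almost everywhere on $\{u>0\}$, and
\begin{equation}\label{eq:depth}
\int_{\{u>0\}}\frac{u|\nabla\ell|+Z\cdot\nabla\ell}{\ell}\,dx<\infty\,.
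\end{equation}
\end{lem}

\begin{proof}
Fix $L>\sup\ell$. For $\delta>0$ we have $\int_\R u(\ell+\delta)^{-1/2}dx_n\le2\sqrt L$ on each vertical line. Hence $\ell>0$ almost everywhere on $\{u>0\}$, and $u\ell^{-1/2}$ is integrable on this set. For $\alpha,\beta\ge0$ one has $\alpha\beta\le4\alpha\log^+\alpha+4e^{\beta/2}$, as is seen by considering separately $\alpha\ge e^{\beta/4}$ and $\alpha<e^{\beta/4}$. Therefore
\begin{equation}\label{eq:M}
M:=\int_{\{u>0\}}au\log\frac L\ell\,dx\le4\int_{\{u>0\}}u\Big(a\log^+a+\sqrt{L/\ell}\Big)\,dx<\infty\,.
\end{equation}

Put $g=au\in L^1(\R^n)$, and denote by a subscript $\e$ the convolution with a standard even mollifier. Then $|Z_\e|\le u_\e$, $0\le\ell_\e\le L$ and $\ell_\e(x)=\int_{-\infty}^{x_n}u_\e(x',s)\,ds$. In particular
\begin{equation}\label{eq:gradl}
|\nabla\ell_\e(x)|\le\int_{-\infty}^{x_n}|\nabla u_\e(x',s)|\,ds\,,
\end{equation}
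which shows that $\ell\in BV_\loc$. Since $|\nabla u_\e|\le|Du|_\e$, applying \eqref{eq:calibu} to $\psi_\e$ gives
\begin{equation}\label{eq:smooth}
\int\psi|\nabla u_\e|\,dx-\int Z_\e\cdot\nabla\psi\,dx\le\int g_\e\psi\,dx
\end{equation}
for every non-negative $\psi\in C^1(\R^n)$. We choose
\[
\psi=\log\frac{L+\delta}{\ell_\e+\delta}\ge0\,,\qquad\text{so that}\qquad\nabla\psi=-\frac{\nabla\ell_\e}{\ell_\e+\delta}\,.
\]
As $\de_n\ell_\e=u_\e$ and $\psi\ge0$, we have
\[
\psi(x',s)\ge\int_s^\infty\frac{u_\e(x',t)}{\ell_\e(x',t)+\delta}\,dt\,.
\]
By Fubini's theorem and \eqref{eq:gradl},
\[
\int\psi|\nabla u_\e|\,dx\ge\int\frac{u_\e(x)}{\ell_\e(x)+\delta}\Big(\int_{-\infty}^{x_n}|\nabla u_\e(x',s)|\,ds\Big)dx\ge\int\frac{u_\e|\nabla\ell_\e|}{\ell_\e+\delta}\,dx\,.
\]
Inserting this in \eqref{eq:smooth}, we find
\[
\int\frac{u_\e|\nabla\ell_\e|+Z_\e\cdot\nabla\ell_\e}{\ell_\e+\delta}\,dx\le\int g_\e\log\frac{L+\delta}{\ell_\e+\delta}\,dx\,.
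\]
Let $\e\to0$. The integrand on the left is non-negative and converges almost everywhere by (B), so Fatou's lemma applies. On the right, $g_\e\to g$ in $L^1$ and the logarithm converges boundedly almost everywhere. Thus
\[
\int\frac{u|\nabla\ell|+Z\cdot\nabla\ell}{\ell+\delta}\,dx\le\int g\log\frac{L+\delta}{\ell+\delta}\,dx\le M\,.
\]
Monotone convergence as $\delta\to0$ gives \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LlogL}]
It suffices to consider a piece $\Sigma$ of $U\cap\de^*E$. After a rotation, $\Sigma$ lies in a graph $\Gamma$ and $\nu_E=\nu_\gamma$ on $\Sigma$.

\emph{Step 1: localization.} Let $\zeta\in C^\infty_c(U)$ with $0\le\zeta\le1$. Set $u=\zeta^2\chi_E$ and $Z=u\xi$, both extended by zero. Let $a=f+4|\nabla\zeta|/\zeta$ where $\zeta>0$, and $a=0$ elsewhere. Then
\[
ua\log^+a\le C\big(\zeta^2f\log(e+f)+|\nabla\zeta|^2\big)\in L^1\,.
\]
For non-negative $\psi\in C^1(\R^n)$, we apply \eqref{eq:calib} to $\zeta^2\psi$ and obtain
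\begin{align*}
\int\psi\,d|Du|&\le\int_{\de^*E}\zeta^2\psi\,d\H^{n-1}+\int_E2\zeta|\nabla\zeta|\psi\,dx\\
&\le\int_E\big(\zeta^2\xi\cdot\nabla\psi+(\zeta^2f+4\zeta|\nabla\zeta|)\psi\big)\,dx\,.
\end{align*}
This is \eqref{eq:calibu}, so Lemma~\ref{lem:depth} applies.

\emph{Step 2: an estimate on vertical segments.} For an integer $i\ge1$, let $A=A(\zeta,i)$ be the bounded measurable set of those $x'$ such that $(x',\gamma(x'))\in\Sigma$ and
\[
u(x',\gamma(x')+t)=\chi_{(0,\infty)}(t)\qquad\text{for almost every }t<1/i\,.
\]
For each ball $B$ with rational center and radius whose double $2B$ is compactly contained in $U$, fix one $\zeta$ which equals $1$ on $B$ and is supported in $2B$. By (A), the countably many sets $A(\zeta,i)$ so obtained cover almost all of the projection of $\Sigma$. It is therefore enough to prove \eqref{eq:traceE} at $(x',\gamma(x'))$ for almost every $x'$ in one such set $A$.

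Almost everywhere on $\{(x',\gamma(x')+t):x'\in A,\ 0<t<1/i\}$ we have $u=1$, $Z=\xi$ and $\ell=x_n-\gamma(x')=t$. By (B), $\nabla\ell=-W\nu_\gamma$ almost everywhere on this set. There, by \eqref{eq:ball},
\[
u|\nabla\ell|+Z\cdot\nabla\ell=W(1-\xi\cdot\nu_\gamma)\ge\tfrac12|\xi-\nu_\gamma|^2\,.
\]
The integrand in \eqref{eq:depth} is non-negative, so we deduce that
\begin{equation}\label{eq:dini}
\int_A\int_0^{1/i}|\xi(x',\gamma(x')+t)-\nu_\gamma(x')|^2\,\frac{dt}t\,dx'<\infty\,.
\end{equation}

\emph{Step 3: conclusion.} For $m\ge i$ put
\[
q_m(x')=\int_0^{1/m}|\xi(x',\gamma(x')+t)-\nu_\gamma(x')|^2\,\frac{dt}t\qquad\text{if }x'\in A\,,
\]
and $q_m=0$ outside $A$. By \eqref{eq:dini}, $q_m\in L^1(\R^d)$ and $q_m\to0$ almost everywhere. Hence almost every $x_0'\in A$ is a density point of $A$, is a Lebesgue point of every $q_m$, and satisfies $q_m(x_0')\to0$. Fix such a point and let $x_0=(x_0',\gamma(x_0'))$.

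The sets $E$ and $D$ have the same blow-up at $x_0$. Thus, up to a set of measure $o(r^n)$, the set $E\cap B_r(x_0)$ is contained in
\[
\{(x',\gamma(x')+t):\ x'\in A\cap B'_r(x_0'),\ 0<t<Cr\}\,,\qquad C=1+\|\nabla\gamma\|_\infty\,.
\]
Using the continuity of $\nu_\gamma$, for every $m\ge i$ we get
\[
\limsup_{r\to0}\frac1{r^n}\int_{E\cap B_r(x_0)}|\xi-\nu_E(x_0)|^2\,dx\le\limsup_{r\to0}\frac C{r^d}\int_{B'_r(x_0')}q_m\,dx'\le Cq_m(x_0')\,.
\]
Letting $m\to\infty$ proves \eqref{eq:traceE}.
\end{proof}

\subsection{Applications to capillarity and to the total variation}
For $u\in W^{1,1}_\loc(\Omega)$ we write $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$. The equation $\div Tu=H$ is called \emph{extremal} when $|\int_\Omega H\,dx|=P(\Omega)$. Up to changing the signs of $u$ and $H$, we may assume that the integral is positive. For the existence and uniqueness of solutions we refer to \cite{Giu,LS18}.

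\begin{cor}\label{cor:cap}
Let $n\ge2$ and let $\Omega\subset\R^n$ be weakly-regular. Let $H$ satisfy $|H|\log(e+|H|)\in L^1(\Omega)$ and $\int_\Omega H\,dx=P(\Omega)$. Then every distributional solution $u\in W^{1,1}_\loc(\Omega)$ of $\div Tu=H$ satisfies
\[
\aplim_{x\to x_0^-}Tu(x)=\nu_\Omega(x_0)\qquad\text{for $\H^{n-1}$-almost every }x_0\in\de\Omega\,.
\]
\end{cor}

\begin{proof}
Taking $\psi=1$ near $\overline\Omega$ in \eqref{eq:GG}, we see that $[Tu\cdot\nu_\Omega]$ has integral $P(\Omega)$ over $\de^*\Omega$. Since it is at most $1$, it equals $1$ almost everywhere. Then \eqref{eq:GG} implies \eqref{eq:calib} with $U=\R^n$, $E=\Omega$, $\xi=Tu$ and $f=H^+\chi_\Omega$. We apply Theorem~\ref{thm:LlogL} and recall that $\H^{n-1}(\de\Omega\setminus\de^*\Omega)=0$.
\end{proof}

The second application concerns the fields that represent subgradients of the total variation, whose pointwise meaning is studied in \cite{BH,CGN}.

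\begin{cor}\label{cor:TV}
Let $n\ge2$, let $U\subset\R^n$ be open, and let $u\in BV_\loc(U)$. Let $z:U\to\R^n$ be measurable with $|z|\le1$. Suppose that $\div z$ is a function, and that $|\div z|\log(e+|\div z|)$ and $u\div z$ are in $L^1_\loc(U)$. Assume that Anzellotti's pairing $(z,Du)$ equals $|Du|$, that is,
\[
-\int_Uu\,(\psi\div z+z\cdot\nabla\psi)\,dx=\int_U\psi\,d|Du|\qquad\text{for all }\psi\in C^1_c(U)\,.
\]
Then $|Du|$-almost every point is a Lebesgue point of $z$, with value $Du/|Du|$.
\end{cor}

\begin{proof}
Let $E_t=\{u>t\}$ and let $\psi\in C^1_c(U)$ be non-negative. If $E_t$ has locally finite perimeter, mollifying $z$ shows that
\begin{equation}\label{eq:level}
-\int_{E_t}(\psi\div z+z\cdot\nabla\psi)\,dx\le\int_{\de^*E_t}\psi\,d\H^{n-1}\,.
\end{equation}
We have $u=\int_\R(\chi_{E_t}-\chi_{\{t<0\}})\,dt$ and $\int_U\div(\psi z)\,dx=0$. By the hypothesis and the coarea formula, the two sides of \eqref{eq:level} have the same integral in $t$. Using a countable dense family of test functions, we infer that for almost every $t$ equality holds in \eqref{eq:level} for all non-negative $\psi\in C^1_c(U)$.

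For such $t$, both $(E_t,-z)$ and $(U\setminus E_t,z)$ satisfy \eqref{eq:calib} with $f=|\div z|$. By Theorem~\ref{thm:LlogL}, $\H^{n-1}$-almost every point of $\de^*E_t$ is a Lebesgue point of $z$, with value $-\nu_{E_t}$. For almost every $t$ we also have $-\nu_{E_t}=Du/|Du|$ at $\H^{n-1}$-almost every point of $\de^*E_t$. The coarea formula concludes the proof.
\end{proof}

For $n\ge4$ the condition $L\log L$ is optimal here as well: take $u=\chi_{\{x_n<0\}}$ and let $z$ be the field of Theorem~\ref{thm:counter}(ii).

\end{document}
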